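\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ft}{\widehat}
\numberwithin{equation}{section}

\begin{document}

\title[Navier-Stokes with random data: a short proof]{A short proof of almost sure global
existence for the Navier-Stokes equations with super-critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nahmod, Pavlovi\'c and Staffilani that randomized data in
$H^{-\alpha}(\T^d)$, $d=2,3$, almost surely generate global weak solutions of the Navier-Stokes
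equations, unique in 2d, which differ from the heat flow by a field of finite energy. One moment
bound and one application of Gronwall's lemma control the ordinary Galerkin approximations for all
time. No local theory, smallness or continuation argument is needed. The existence proof is the same
in both dimensions and covers $0<\alpha\le\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier-Stokes equations on the torus of dimension $d=2$ or $3$,
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t u=\Delta u-\PP\nabla\cdot(u\otimes u),\qquad x\in\T^d,\ t>0,\\
\nabla\cdot u=0,\\
u(x,0)=f(x),
\end{array}\right.
\end{equation}
with $\PP$ the Leray projection. The scaling of \eqref{NS} singles out the space
$\dot H^{\frac d2-1}$, while the weak solutions of Leray \cite{Leray} and Hopf \cite{Hopf} start
from data in $L^2$. Data in $H^{-\alpha}$ with $\alpha>0$ lie below both thresholds.

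Nahmod, Pavlovi\'c and Staffilani \cite{NPS} randomized the Fourier coefficients of such a datum in
the manner of Burq and Tzvetkov \cite{BTa}. They proved that the resulting field $f^\omega$ almost
surely generates a global weak solution
\[
u=g+w,\qquad g=e^{t\Delta}f^\omega,\qquad w\in L^\infty_tL^2_x\cap L^2_t\dot H^1_x,
\]
provided $\alpha<\frac12$ in 2d and $\alpha<\frac14$ in 3d, with uniqueness in 2d. Near $t=0$ their
proof uses the integral equation for $w$, maximal regularity and a continuity argument, which in 3d
is run at the level of $H^{1/2}$. A separate energy estimate handles later times.

The work closest to ours, and the simplest earlier existence proof that we know, is that of
J.~Wang and K.~Wang \cite{WW}, who reached $\alpha\le\frac12$ in 3d. They use the energy identity
for $w$ and the $L^4_{t,x}$ norm of $g$, as we do. They close the estimate on a short random time
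interval, on which tail bounds make $g$ small in $L^3_tL^9_x$. They then construct $w$ on that
interval and continue $u$ by Leray's theorem. Du and Zhang \cite{DZ} reached $\alpha<1$, with a time
weight on the energy of $w$ when $\alpha>\frac12$. Lin and Y.-G.~Wang \cite{LW} generalized that
result by gluing a local mild solution to a weak one through weak-strong uniqueness. For recent work
on deterministic data of infinite energy see Cheskidov and Hou \cite{CH}.

The purpose of this paper is to show that the theorem of \cite{NPS} requires no separate treatment
of short times. Let $u_N$ be the usual Galerkin approximations of \eqref{NS} itself, let $g_N$ be the
heat flow of their data, and put $w_N=u_N-g_N$. The Cauchy-Schwarz inequality and Gronwall's lemma
bound the energy $E(w_N)$ at all times:
\begin{equation}\label{idea}
\log\big(1+E(w_N)(t)\big)\le 2\int_0^\infty\big(\|g_N\|_{L^\infty}^2+\|g_N\|_{L^4}^4\big)\,ds .
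\end{equation}
The expectation of the integrand is at most a multiple of $\|e^{s\Delta}f\|_{\dot H^{1/2}}^2$, whose
integral is exactly $\frac12\|f\|^2_{\dot H^{-1/2}}$. By Fatou's lemma, almost surely some
subsequence of $w_N$ has bounded energy, and that is all Hopf's compactness argument requires.

Three choices make the proof short. Measuring $g_N$ in $L^2_tL^\infty_x$ removes interpolation,
smallness and the dimension from the energy estimate. Truncating \eqref{NS}, instead of the equation
for $w$, gives an autonomous polynomial ODE, so that no fixed point argument with singular
coefficients is needed. Finally, letting the subsequence depend on $\omega$ replaces the large
deviation estimates by a moment bound for trigonometric polynomials.

The individual tools are known. Energy estimates around a background of infinite energy appear in
Calder\'on \cite{Cal}, and are standard for equations with additive noise, see Flandoli \cite{Fl}.
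For the cubic wave equation, Burq and Tzvetkov \cite{BTc} applied Gronwall's lemma with the
$L^\infty_x$ norm of a random linear solution, and Burq, Thomann and Tzvetkov \cite{BTT} combined
such bounds with compactness; see also Oh and Pocovnicu \cite{OP} for energy bounds that are uniform
in a truncation of the data. Estimate \eqref{idea} is a parabolic counterpart of those bounds. The
uniqueness argument is that of Lions and Prodi \cite{LP}, written one Fourier mode at a time. Beyond
basic real and functional analysis we quote only the two Sobolev inequalities \eqref{sob} and
\eqref{lady}. In particular we do not assume Leray's theorem.

\subsection{Organization of the paper}
Section \ref{sec-not} contains the definitions and the two main theorems. Section \ref{sec-heat}
bounds the right side of \eqref{idea} in expectation, and Section \ref{sec-energy} proves
\eqref{idea}. We pass to the limit in Section \ref{sec-constr}, treat uniqueness in Section
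\ref{sec-uniq}, and conclude in Section \ref{sec-main}.

\section{Notation and main results}\label{sec-not}

\subsection{Notation}
Throughout, $d\in\{2,3\}$, vector fields are real, and $\T^d=(\R/2\pi\Z)^d$ has total measure $1$.
\begin{itemize}
\item We write $h=\sum_n\ft h(n)e^{in\cdot x}$ and $D=\sqrt{-\Delta}$. The $L^p(\T^d)$ norm is
$\|\cdot\|_p$, the $L^2$ inner product is $(\cdot,\cdot)$, and
$\|h\|_{\dot H^s}^2=\sum_{n\ne0}|n|^{2s}|\ft h(n)|^2$. The projection onto the frequencies
$|n|\le N$ is $P_N$.
\item $H$ and $V$ are the spaces of divergence free fields in $L^2$ and in $H^1$, and $V'$ is the
dual of $V$. The fields of mean zero in $P_NV$ form a finite dimensional space $V_N$.
\item For $u,v,\phi\in V$ we set $b(u,v,\phi)=\int(u\cdot\nabla v)\cdot\phi\,dx$. Integration by
parts gives
\begin{equation}\label{skew}
b(u,v,\phi)=-b(u,\phi,v),\qquad b(u,v,v)=0 .
\end{equation}
\item Constants implicit in $\lesssim$ depend only on the constant $c$ in \eqref{subg} below.
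\end{itemize}

We use two classical inequalities for fields $h$ of mean zero. The first is the Sobolev embedding
\begin{equation}\label{sob}
\|h\|_\infty\lesssim\|D^{1/2}h\|_8 ,
\end{equation}
which holds because $\frac12>\frac d8$. (The kernel of $D^{-1/2}$ is $O(|x|^{\frac12-d})$ by
\cite[Chapter VII]{SW}, so it lies in $L^{8/7}$.) The second is Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|h\|_4\lesssim\|h\|_2^{1-\frac d4}\,\|\nabla h\|_2^{\frac d4},
\end{equation}
see e.g.\ \cite{CF}. It shows in particular that $H^1\subset L^4$, so that $b$ is a bounded trilinear
form on $V$.

\subsection{The randomization}
Fix a set $\Z^d_+\subset\Z^d\setminus\{0\}$ that contains exactly one of $n$ and $-n$ for each
$n\neq0$.

\begin{definition}\label{defrand}
Let $(l_n)_{n\in\Z^d_+}$ be independent real random variables on a probability space $\Omega$ such
that, for some $c>0$,
\begin{equation}\label{subg}
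\EE\,e^{\gamma l_n}\le e^{c\gamma^2}\qquad\text{for all $\gamma\in\R$ and all $n$},
\end{equation}
and set $l_{-n}=l_n$. The randomization of a field $h$ of mean zero is
\[
h^\omega(x)=\sum_{n\ne0}l_n(\omega)\,\ft h(n)\,e^{in\cdot x}.
\]
\end{definition}

Randomization commutes with $P_N$, $D^{1/2}$ and $e^{t\Delta}$, and it preserves the divergence free
condition. Since $\EE\,l_n^2\le2\,\EE\cosh l_n\le2e^c$, we have
\begin{equation}\label{Hs}
\EE\|h^\omega\|_{\dot H^s}^2\lesssim\|h\|_{\dot H^s}^2 .
\end{equation}

\begin{remark}
Condition \eqref{subg} is the hypothesis of \cite{NPS}. The symmetry $l_{-n}=l_n$ keeps $h^\omega$
real. That the data are real is left implicit in \cite{NPS}, where the energy identity requires it
just as it does here. One may also start from variables that are independent over all of $\Z^d$ and
take the real part of the series. This replaces $l_n$ by $\frac12(l_n+l_{-n})$, and so is a special
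case of Definition \ref{defrand}.
\end{remark}

\subsection{Main results}
The notion of solution is that of \cite{NPS}.

\begin{definition}\label{defweak}
Let $h\in H^{-\alpha}$ be divergence free and of mean zero. A weak solution of \eqref{NS} on $[0,T]$
with datum $h$ is a field
\[
u\in L^2_{\rm loc}((0,T);V)\cap L^\infty_{\rm loc}((0,T);H),\qquad
\frac{du}{dt}\in L^1_{\rm loc}((0,T);V'),
\]
which is bounded and weakly continuous on $(0,T)$ with values in $H^{-\alpha}$, tends to $h$ weakly
in $H^{-\alpha}$ as $t\to0+$, and satisfies
\begin{equation}\label{weak}
\Big\langle\frac{du}{dt},\phi\Big\rangle+(\nabla u,\nabla\phi)+b(u,u,\phi)=0
\qquad\text{for a.e.\ $t$ and all $\phi\in V$.}
\end{equation}
\end{definition}

\begin{theorem}[Existence in 2D and 3D]\label{main1}
Let $d\in\{2,3\}$ and $0<\alpha\le\frac12$, and let $f\in H^{-\alpha}(\T^d)$ be divergence free and
of mean zero. There is a set $\Sigma\subset\Omega$ of probability $1$ such that, for every
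$\omega\in\Sigma$ and every $T>0$, problem \eqref{NS} with datum $f^\omega$ has a weak solution on
$[0,T]$ of the form
\begin{equation}\label{form}
u=e^{t\Delta}f^\omega+w,\qquad w\in L^\infty([0,T];L^2)\cap L^2([0,T];\dot H^1).
\end{equation}
A single $w\in L^\infty([0,\infty);L^2)\cap L^2([0,\infty);\dot H^1)$ serves for all $T$.
\end{theorem}

\begin{theorem}[Uniqueness in 2D]\label{main2}
If $d=2$, then for every $\omega\in\Sigma$ and every $T>0$ there is only one weak solution on $[0,T]$
with datum $f^\omega$ of the form \eqref{form}.
\end{theorem}

These statements contain Theorems 2.5 and 2.6 of \cite{NPS}, in the range of $\alpha$ found in
\cite{WW}.

\section{The heat flow of randomized data}\label{sec-heat}

In this section $h$ is a vector valued trigonometric polynomial of mean zero, so all sums are finite.
We begin with a case of Khintchine's inequality.

\begin{lemma}\label{moment}
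We have $\EE\|h^\omega\|_8^8\lesssim\|h\|_2^8$.
\end{lemma}

\begin{proof}
We may assume $\|h\|_2=1$. At a fixed point $x$, the $j$-th component of $h^\omega$ is
\[
X=\sum_{n\in\Z^d_+}c_nl_n,\qquad c_n=2\,{\rm Re}\big(\ft h_j(n)e^{in\cdot x}\big),\qquad
\sum_{n\in\Z^d_+}c_n^2\le2 .
\]
Independence and \eqref{subg} give $\EE\,e^{\pm X}\le e^{2c}$. Hence
$\EE X^8\le8!\,\EE\cosh X\le8!\,e^{2c}$. Now sum over $j$ and integrate in $x$.
\end{proof}

The quantity that controls the energy is
\[
K(h)=\int_0^\infty\big(\|e^{t\Delta}h\|_\infty^2+\|e^{t\Delta}h\|_4^4\big)\,dt .
\]

\begin{proposition}\label{prop-heat}
We have $\EE\,K(h^\omega)\lesssim\|h\|_{\dot H^{-1/2}}^2+\|h\|_{\dot H^{-1/2}}^4$.
\end{proposition}

\begin{proof}
Put $z=e^{t\Delta}h$, so that $z^\omega=e^{t\Delta}h^\omega$. By \eqref{sob}, H\"older's inequality
and Lemma \ref{moment},
\begin{align*}
\EE\|z^\omega\|_\infty^2&\lesssim\EE\|(D^{1/2}z)^\omega\|_8^2\lesssim\|z\|_{\dot H^{1/2}}^2,\\
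\EE\|z^\omega\|_4^4&\lesssim\|z\|_2^4\le\|z\|_{\dot H^{-1/2}}^2\|z\|_{\dot H^{1/2}}^2
\le\|h\|_{\dot H^{-1/2}}^2\|z\|_{\dot H^{1/2}}^2 .
\end{align*}
It remains to integrate in time, using
\[
\int_0^\infty\|z\|_{\dot H^{1/2}}^2\,dt=\sum_{n\ne0}|n|\,|\ft h(n)|^2\int_0^\infty e^{-2t|n|^2}\,dt
=\tfrac12\|h\|_{\dot H^{-1/2}}^2 .\qedhere
\]
\end{proof}

\section{The energy estimate for the difference}\label{sec-energy}

Sections \ref{sec-energy}--\ref{sec-uniq} are deterministic. In them we fix $0<\alpha\le\frac12$ and
a divergence free field $h\in H^{-\alpha}$ of mean zero, and we write $g=e^{t\Delta}h$ and
$g_N=P_Ng$.

The Galerkin approximation $u_N(t)\in V_N$ is defined by $u_N(0)=P_Nh$ and
\[
(\partial_tu_N,\phi)+(\nabla u_N,\nabla\phi)+b(u_N,u_N,\phi)=0\qquad\text{for all }\phi\in V_N .
\]
This is an ODE in $V_N$ with a polynomial right side. The choice $\phi=u_N$ shows that $\|u_N\|_2$
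does not increase, so the solution exists for all $t\ge0$. Since $g_N$ solves the heat equation,
\eqref{skew} shows that the difference $w_N=u_N-g_N\in V_N$ satisfies
\begin{equation}\label{diff}
(\partial_tw_N,\phi)+(\nabla w_N,\nabla\phi)=b(u_N,\phi,u_N)\quad\text{for all }\phi\in V_N,
\qquad w_N(0)=0 .
\end{equation}
We measure it by the energy
\[
E(w)(t)=\|w(t)\|_2^2+\int_0^t\|\nabla w(s)\|_2^2\,ds .
\]

\begin{proposition}\label{prop-energy}
For all $N$ and all $t\ge0$ we have $1+E(w_N)(t)\le e^{2K(P_Nh)}$.
\end{proposition}

\begin{proof}
Take $\phi=w_N$ in \eqref{diff}. Because $b(u_N,w_N,w_N)=0$,
\[
\frac{d}{dt}\|w_N\|_2^2+2\|\nabla w_N\|_2^2=2\,b(u_N,w_N,g_N)
\le\|\nabla w_N\|_2^2+\int|u_N|^2|g_N|^2\,dx .
\]
Since $|u_N|^2\le2|w_N|^2+2|g_N|^2$, it follows that
\begin{align*}
\frac{d}{dt}E(w_N)&\le2\|g_N\|_\infty^2\|w_N\|_2^2+2\|g_N\|_4^4\\
&\le2\big(\|g_N\|_\infty^2+\|g_N\|_4^4\big)\big(1+E(w_N)\big).
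\end{align*}
Divide by $1+E(w_N)$ and integrate from $0$, where $E(w_N)$ vanishes.
\end{proof}

\section{Construction of weak solutions}\label{sec-constr}

We now apply Hopf's compactness argument \cite{Hopf} to $w_N$.

\begin{proposition}\label{prop-exist}
Suppose that $\kappa=\liminf_{N\to\infty}K(P_Nh)$ is finite. Then there is a field $w$, with
$1+E(w)(t)\le e^{2\kappa}$ for all $t\ge0$, such that $u=g+w$ is a weak solution with datum $h$ on
every interval $[0,T]$.
\end{proposition}

\begin{proof}
Restrict $N$ to a subsequence along which $K(P_Nh)\to\kappa$. By Proposition \ref{prop-energy},
$E(w_N)(t)\le M$ with $M$ independent of $N$ and $t$. Note also that
\begin{equation}\label{gL2}
\int_0^\infty\|g\|_2^2\,dt=\tfrac12\|h\|_{\dot H^{-1}}^2<\infty .
\end{equation}

\smallskip
\noindent{\bf Compactness.} For $\phi\in V_R$ and $N\ge R$, equation \eqref{diff} reads
\begin{equation}\label{int}
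(w_N(t),\phi)=\int_0^t\big[(w_N,\Delta\phi)+b(u_N,\phi,u_N)\big]\,ds .
\end{equation}
The integrand is bounded by $C_\phi(1+M+\|g(s)\|_2^2)$, which is locally integrable on $[0,\infty)$
and independent of $N$. Thus for each $R$ the curves $P_Rw_N$ in $V_R$ are bounded and
equicontinuous. By the Arzel\`a-Ascoli theorem and a diagonal argument, we may assume that every
Fourier coefficient of $w_N$ converges locally uniformly on $[0,\infty)$. By Fatou's lemma the limits
are the coefficients of a field $w(t)\in H$ of mean zero with
\[
E(w)(t)\le\liminf_N E(w_N)(t)\le\min(M,\,e^{2\kappa}-1)\qquad\text{for all }t\ge0 .
\]
The gradient term in $E$ controls the high frequencies, so
\[
\int_0^T\|w_N-w\|_2^2\,dt\le\int_0^T\|P_R(w_N-w)\|_2^2\,dt+\frac{4M}{R^2}.
\]
Letting $N\to\infty$ and then $R\to\infty$, we find that $w_N\to w$ in $L^2((0,T)\times\T^d)$ for
every $T$. By \eqref{gL2}, also $u_N\to u=g+w$ in this space. As $\nabla\phi$ is bounded, we may pass
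to the limit in \eqref{int}, which therefore holds with $w,u$ in place of $w_N,u_N$.

\smallskip
\noindent{\bf The limit is a weak solution.} The field $w$ is bounded in $L^2$ and has continuous
Fourier coefficients. Hence it is weakly continuous in $L^2$ on $[0,\infty)$, and $w(0)=0$. The field
$g$ is smooth for $t>0$, and it is bounded and continuous in $H^{-\alpha}$ on $[0,\infty)$ with
$g(0)=h$. Together with the bound on $E(w)$, this gives all the requirements of Definition
\ref{defweak} except those involving $du/dt$.

For these, add the heat equation for $g$ to the limit of \eqref{int} and use \eqref{skew}. For
$0<t_1<t_2$ and $\phi\in\bigcup_RV_R$ we obtain
\[
(u(t_2)-u(t_1),\phi)=-\int_{t_1}^{t_2}\big[(\nabla u,\nabla\phi)+b(u,u,\phi)\big]\,dt .
\]
For constant $\phi$ both sides vanish, so the identity holds on a dense subspace of $V$. As a
functional of $\phi\in V$, the bracket has norm $\lesssim\|u\|_{H^1}+\|u\|_{H^1}^2$, which is locally
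integrable on $(0,\infty)$. Hence $du/dt\in L^1_{\rm loc}((0,\infty);V')$ and \eqref{weak} holds.
\end{proof}

\section{Uniqueness in two dimensions}\label{sec-uniq}

\begin{proposition}\label{prop-uniq}
Let $d=2$ and suppose that $g\in L^4((0,T)\times\T^2)$. Then at most one weak solution $u$ on $[0,T]$
with datum $h$ satisfies $u-g\in L^\infty([0,T];L^2)\cap L^2([0,T];\dot H^1)$.
\end{proposition}

\begin{proof}
Let $u_1,u_2$ be two such solutions. Taking $\phi$ constant in \eqref{weak} shows that they have mean
zero. By \eqref{lady} applied to $u_j-g$, the function $m=\|u_1\|_4+\|u_2\|_4$ belongs to $L^4(0,T)$.
Set
\[
v=u_1-u_2,\qquad F=u_1\otimes u_1-u_2\otimes u_2=u_1\otimes v+v\otimes u_2 .
\]
Then $v\in L^\infty([0,T];L^2)\cap L^2([0,T];\dot H^1)$, and \eqref{lady} and Young's inequality give
\begin{equation}\label{F}
\|F\|_2^2\le m^2\|v\|_4^2\le\|\nabla v\|_2^2+Cm^4\|v\|_2^2 .
\end{equation}

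For $n\ne0$, test \eqref{weak} with the real and imaginary parts of $n^\perp e^{-in\cdot x}$, where
$n^\perp=(-n_2,n_1)$. This shows that $\ft v(n)$ is locally absolutely continuous on $(0,T)$ and that
\[
\frac{d}{dt}\ft v(n)+|n|^2\,\ft v(n)=-i\,\Pi_n\big(\ft F(n)\,n\big),
\]
where $\Pi_n$ is the orthogonal projection onto the span of $n^\perp$. Pairing with $\ft v(n)$ and
using $2|n||\ft v(n)||\ft F(n)|\le|n|^2|\ft v(n)|^2+|\ft F(n)|^2$, we get
\[
\frac{d}{dt}|\ft v(n)|^2+|n|^2|\ft v(n)|^2\le|\ft F(n)|^2 .
\]
The two solutions have the same datum, so $\ft v(n)\to0$ as $t\to0+$. We integrate from $0$, sum over
$n$ and apply \eqref{F}:
\[
\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\,ds\le\int_0^t\|\nabla v\|_2^2\,ds+C\int_0^tm^4\|v\|_2^2\,ds .
\]
The gradient terms are finite and cancel. Since $m^4$ is integrable, Gronwall's lemma gives $v=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec-main}

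Let $f$ be as in Theorem \ref{main1} and put $\kappa(\omega)=\liminf_{N\to\infty}K(P_Nf^\omega)$.
Since $\alpha\le\frac12$, we have $\|P_Nf\|_{\dot H^{-1/2}}\le\|f\|_{\dot H^{-\alpha}}$. Proposition
\ref{prop-heat}, applied to $P_Nf$, and Fatou's lemma give
\[
\EE\,\kappa\lesssim\|f\|_{\dot H^{-\alpha}}^2+\|f\|_{\dot H^{-\alpha}}^4<\infty .
\]
By this bound and \eqref{Hs}, the set
\[
\Sigma=\{\omega\in\Omega:\ f^\omega\in H^{-\alpha}\text{ and }\kappa(\omega)<\infty\}
\]
has probability $1$. For $\omega\in\Sigma$, Proposition \ref{prop-exist} with $h=f^\omega$ provides
the solution claimed in Theorem \ref{main1}.

For each $t>0$ the Fourier series of $e^{t\Delta}f^\omega$ converges uniformly. Fatou's lemma
therefore gives $\int_0^\infty\|e^{t\Delta}f^\omega\|_4^4\,dt\le\kappa(\omega)<\infty$, and Theorem
\ref{main2} follows from Proposition \ref{prop-uniq}. \qed

\end{document}
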